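# Proof of Spin-Orbital Intertwined Superfluidity in a Hexagonal Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical mean-field theory predicts that two-component bosons in the $p$ bands of a hexagonal lattice form circulating orbital textures tied to their spin. We prove that the ground state of the microscopic Hamiltonian has such an order in the thermodynamic limit, at finite filling and finite coupling. The proof holds for equal parallel and perpendicular hopping $t$, for every ratio $0<U_{\uparrow\downarrow}/U<1$ of inter- to intra-spin interaction, and throughout the window $U/n\ll t\ll U$, where $n$ is the filling per spin. The two spins condense at opposite corners of the Brillouin zone, with depletion at most of order $(U/nt)^{1/2}$. The texture coexists with a staggered spin angular-momentum order selected by zero-point motion. We also show that at equal hoppings the model has a hidden continuous symmetry and no sign problem, at any filling.

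*Introduction.* Bosons in higher bands of optical lattices form superfluids with orbital order [1], which have been observed in hexagonal lattices [2]. With two hyperfine states, interactions alone can lock spin to orbital motion. On the square lattice, the predicted order couples spin to angular momentum and is even under time reversal [3]. On the hexagonal lattice, Li, Yuan, Zhou and Li [4] found a time-reversal-odd order with circulating in-plane textures, and attributed it to orbital frustration. Their evidence is bosonic dynamical mean-field theory, together with an exchange model in which one spin is frozen. Later studies of related models are also numerical [5,6]. To our knowledge, the order of Ref. [4] has not been established beyond these approximations for any parameters.

The classic proofs of lattice condensation require reflection positivity and particle-hole symmetry [7], which are unavailable here. A recent proof for dilute hard spheres avoids both [8], but concerns a scalar gas in three dimensions. The present system is two-dimensional, and has competing orbital domains that block each other's superflow. We overcome these two obstacles and determine the ordered state.

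*Model and Hamiltonian.* We use the model of Ref. [4]. A site of sublattice $A$ is joined to sublattice $B$ by $\mathbf e_{1,2}=(\pm\frac{\sqrt3}{2},\frac12)$ and $\mathbf e_3=(0,-1)$. The origin is a hexagon center. Let $\Phi_x,\Phi_y$ be the spinors annihilating $p_x,p_y$ atoms, and let $\Phi_l,\Phi'_l$ be their components along and across $\mathbf e_l$. Then

$$
\begin{aligned}
H={}&\sum_{l,\,\mathbf r\in A}\big(t_\parallel\Phi^\dagger_{l,\mathbf r}\Phi_{l,\mathbf r+\mathbf e_l}-t_\perp\Phi'^\dagger_{l,\mathbf r}\Phi'_{l,\mathbf r+\mathbf e_l}+{\rm H.c.}\big)-\mu\sum_{\mathbf r}N_{\mathbf r}\\
&+\frac16\sum_{\mathbf r}:\!\big[U_0(2N^2-L_z^2+\mathbf S^2)+U_2(N^2-{\rm LS}_z^2+3S_z^2-\mathbf S^2)\big]_{\mathbf r}\!:
\end{aligned}\tag{1}
$$

Here $N$ is the on-site atom number, $\mathbf S=\sum_\nu\Phi_\nu^\dagger\boldsymbol\sigma\Phi_\nu$, $L_z=i\Phi_x^\dagger\Phi_y+{\rm H.c.}$, and ${\rm LS}_z=i\Phi_x^\dagger\sigma_z\Phi_y+{\rm H.c.}$ The intra- and inter-spin interactions are $U=U_0+U_2$ and $U_{\uparrow\downarrow}=U_0-U_2$. We take $t_\parallel=t_\perp=t>0$ and define $u,\rho,n,J$ by

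$$
u=\tfrac23U,\qquad \rho=U_{\uparrow\downarrow}/U,\qquad \mu=u\big[(1+\rho)n-\tfrac12\big],\qquad J=nt/u .
$$

The number $n$ need not be an integer. With $\Phi_\pm=(\Phi_x\pm i\Phi_y)/\sqrt2$, the $E$-odd order parameters of Ref. [4] form the spin vector

$$
\mathbf d_{x^2-y^2}+i\,\mathbf d_{xy}=\langle\Phi_-^\dagger\boldsymbol\sigma\Phi_+\rangle .
$$

*Hidden symmetry.* Let $\mathbf Q=\frac{4\pi}{9}(\mathbf e_1-\mathbf e_2)$, and let $\eta_{\mathbf r}=+1$ on $A$ and $-1$ on $B$. We introduce four flavors,

$$
\psi_{\pm,\mathbf r}=e^{\mp i\mathbf Q\cdot\mathbf r}\,\Phi_{\pm\eta_{\mathbf r},\mathbf r},\qquad (b_1,b_2,b_3,b_4)=(\psi_{+\uparrow},\psi_{-\downarrow},\psi_{-\uparrow},-\psi_{+\downarrow}).\tag{2}
$$

Similar site-dependent rotations are known for Kitaev-Heisenberg magnets [9]. Up to a constant, Eq. (1) becomes

$$
H=\sum_{\mathbf r}h_{\mathbf r}-\sum_{e}K_e,\qquad K_{\langle\mathbf r\mathbf r'\rangle}=t\sum_{\alpha=1}^4\big(b^\dagger_{\alpha\mathbf r}b_{\alpha\mathbf r'}+{\rm H.c.}\big),\tag{3}
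$$

$$
h/u=\tfrac12(\nu_\uparrow^2+\nu_\downarrow^2)+\rho\,\nu_\uparrow\nu_\downarrow+m_1m_3+m_2m_4-\rho(P+P^\dagger)+h_0 .\tag{4}
$$

Here $m_\alpha=b_\alpha^\dagger b_\alpha$, $\nu_\uparrow=m_1+m_3-n$, $\nu_\downarrow=m_2+m_4-n$, and $P=b_3^\dagger b_4^\dagger b_1b_2$. The constant $h_0$ makes the lowest eigenvalue of $h$ zero.

Two consequences hold at every filling and every $\rho\ge0$. First, all off-diagonal matrix elements in the occupation basis are nonpositive. Second, the staggered angular momentum $\sum_{\mathbf r}\eta_{\mathbf r}L_{z,\mathbf r}$ is conserved. The bond-directional exchange model of Ref. [4] lacks this symmetry. At equal hoppings, the circulating texture is a uniform state of the unfrustrated Hamiltonian (3).

*Symmetry-breaking orders.* Let $\Lambda$ be any finite connected set of sites with connected complement. We select a phase by a boundary condition only. On bonds leaving $\Lambda$, the outside operators $(b_1,b_2,b_3,b_4)$ are replaced by the numbers $(\sqrt n,\sqrt n,0,0)$. The charge $\sum_{\mathbf r}(m_3-m_4)$ is still conserved. Let $\Psi$ be a normalized ground state with a definite value of it.

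**Theorem.** *Fix $0<\rho<1$ and $j>0$. There are constants $\varepsilon,C>0$, depending only on $\rho$ and $j$, such that the following holds whenever $t/u\le\varepsilon$ and $J\ge j$, for every $\Lambda$ and every $\mathbf r\in\Lambda$.*

*(a) The flavor occupations obey $\langle|m_{\mathbf r}-(n,n,0,0)|^2\rangle\le Cn$. In particular,*

$$
\big|\langle{\rm LS}_{z,\mathbf r}\rangle-2n\eta_{\mathbf r}\big|\le C\sqrt n .\tag{5}
$$

*(b) For $\alpha=1,2$,*

$$
\big\|(b_{\alpha\mathbf r}-\sqrt n)\Psi\big\|^2\le CnJ^{-1/2}.\tag{6}
$$

*(c) The $E$-odd order is*

$$
\mathbf d_{x^2-y^2,\mathbf r}+i\,\mathbf d_{xy,\mathbf r}=\mathcal D_{\mathbf r}\,e^{-i\eta_{\mathbf r}\mathbf Q\cdot\mathbf r}\,(1,\,i\eta_{\mathbf r},\,0),\qquad |\mathcal D_{\mathbf r}/n-1|\le CJ^{-1/2},\tag{7}
$$

*with $\mathcal D_{\mathbf r}$ real.*

No constant depends on $\Lambda$. Once $J$ exceeds a fixed threshold, the order therefore survives the thermodynamic limit at fixed $n$, $t$ and $U$. Equation (7) is a texture with momenta $\pm\mathbf Q$ that winds oppositely on the two sublattices, as predicted in Ref. [4]. Its spin axis lies in the $xy$ plane. Equation (5) shows that the same state carries a nearly saturated time-reversal-even order, which was not reported there. The two kinds of intertwined order thus coexist.

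The same order appears under an infinitesimal bulk field. The boundary terms have expectation $O(uJ|\partial\Lambda|)$ in $\Psi$. Remove them, add $-\kappa\sum_{\mathbf r}(b_1^\dagger b_2+{\rm H.c.})$, and use $\Psi$ as a trial state. For every $\kappa>0$, the new ground state has site average $\langle b_2^\dagger b_1\rangle\ge n(1-CJ^{-1/2})$ in the limit $|\partial\Lambda|/|\Lambda|\to0$.

*Origin of the order.* The proof, given in the Supplementary Material, has three parts.

1. Classically, each spin may choose either chirality, so a site has four degenerate wells. The exchange $P$ lowers the two wells with opposite chiralities by a zero-point energy of order $un$.
2. Domain walls between those two wells lose hopping energy. A Peierls argument, in the spirit of Refs. [10], bounds the probability of a wrong domain by $e^{-cn}$ without assuming a spectral gap.
3. Adding an atom hardly changes the ground state. We insert its world line along a random route and bound the second moment of the resulting change of measure.

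The last step uses the unpredictable paths of Benjamini, Pemantle and Peres [11], which were applied to classical ordering in Refs. [12]. The idea of proving condensation by a second moment that pays only for encounters of two routes is from Ref. [8]. Our routes run through imaginary time, which gives access to two spatial dimensions. Time-dependent weights allow them to cross wrong domains.

*Experimental detection.* Equation (6) gives $\langle b^\dagger_{\alpha\mathbf r}b_{\alpha\mathbf r'}\rangle\ge n(1-CJ^{-1/2})$ at all distances. Spin-resolved time-of-flight images should therefore show one spin at $\mathbf Q$ and the other at $-\mathbf Q$, modulo reciprocal lattice vectors. Equation (5) predicts on-site orbital currents that reverse with both spin and sublattice.

*Conclusion.* We have proved that spinful $p$-band bosons on the hexagonal lattice have a spin-orbital intertwined superfluid ground state. The constants are not optimized, and the theorem requires a large, though finite, filling. It does not cover $t_\parallel\ne t_\perp$, the point $U_{\uparrow\downarrow}=U$, or the $E$-odd Mott phase proposed at two atoms per site. Equation (3) makes the last two accessible to sign-free quantum Monte Carlo.

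**References**

[1] X. Li and W. V. Liu, Rep. Prog. Phys. **79**, 116401 (2016).

[2] S. Jin *et al.*, Phys. Rev. Lett. **126**, 035301 (2021); X.-Q. Wang *et al.*, Nature **596**, 227 (2021).

[3] Y. Li, J. Yuan, A. Hemmerich, and X. Li, Phys. Rev. Lett. **121**, 093401 (2018).

[4] Y. Li, J. Yuan, X. Zhou, and X. Li, *Spin-Induced Orbital Frustration in a Hexagonal Optical Lattice*, arXiv:2101.05367.

[5] P. Zhang, H. Tan, J. Yuan, and Y. Li, arXiv:2305.07162.

[6] Y.-K. Yu, Z.-C. Wei, and Z.-X. Li, arXiv:2610.31541.

[7] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988); M. Aizenman *et al.*, Phys. Rev. A **70**, 023612 (2004).

[8] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[9] J. Chaloupka and G. Khaliullin, Phys. Rev. B **92**, 024413 (2015).

[10] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); C. Yin and A. Lucas, arXiv:2603.13212.

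[11] I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. **26**, 1198 (1998); Theorem 1.1(a) of arXiv:math/9701227.

[12] E. Abbe *et al.*, Math. Stat. Learn. **1**, 227 (2018); C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

---

# Supplementary Material

## S-1. Change of frame

Let $\vartheta_l=\pi/6,\,5\pi/6,\,3\pi/2$ be the direction of $\mathbf e_l$. Then

$$
\Phi_l=\frac{e^{-i\vartheta_l}\Phi_++e^{i\vartheta_l}\Phi_-}{\sqrt2},\qquad \Phi'_l=\frac{e^{-i\vartheta_l}\Phi_+-e^{i\vartheta_l}\Phi_-}{i\sqrt2},\qquad e^{2i\vartheta_l}=-e^{-i\mathbf Q\cdot\mathbf e_l}.
$$

With $\mathbf r'=\mathbf r+\mathbf e_l$, the hopping term is therefore

$$
t\big(e^{2i\vartheta_l}\Phi^\dagger_{+,\mathbf r}\Phi_{-,\mathbf r'}+e^{-2i\vartheta_l}\Phi^\dagger_{-,\mathbf r}\Phi_{+,\mathbf r'}\big)=-t\sum_\pm\psi^\dagger_{\pm,\mathbf r}\psi_{\pm,\mathbf r'} .
$$

Write $n_{\pm\sigma}=\Phi_{\pm\sigma}^\dagger\Phi_{\pm\sigma}$ and $n_\sigma=n_{+\sigma}+n_{-\sigma}$. Since $L_z=\Phi_+^\dagger\Phi_+-\Phi_-^\dagger\Phi_-$, the interaction in Eq. (1) equals

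$$
u\sum_\sigma\Big[\tfrac12n_\sigma(n_\sigma-1)+n_{+\sigma}n_{-\sigma}\Big]+u\rho\Big[n_\uparrow n_\downarrow+\big(\Phi^\dagger_{+\uparrow}\Phi^\dagger_{-\downarrow}\Phi_{-\uparrow}\Phi_{+\downarrow}+{\rm H.c.}\big)\Big].
$$

This has the same form in $\psi$ on both sublattices. The sign in $b_4$ reverses the exchange term, giving Eq. (4).

## S-2. Local energy bounds

We set $u=1$ and label sites by $x,y,z$. Constants $c,C>0$ depend only on $\rho,j$. A number $\delta\in(0,\rho/20]$ will be fixed in Sec. S-3, and until then dependence on it is displayed. We take $\varepsilon$ as small as needed. This makes $t$ small and $n\ge j/\varepsilon$ large, with $J\le n$.

The four wells of a site are

$$
w_1=(n,n,0,0),\quad w_2=(0,0,n,n),\quad w_3=(n,0,0,n),\quad w_4=(0,n,n,0).
$$

Outside $\Lambda$ we put $m=w_1$. Define the one-site functions

$$
\Delta_i=|m-w_i|_\infty,\qquad \Delta=\min_i\Delta_i,\qquad \mathcal B=(\Delta-\delta n/4)_+^2 .
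$$

They satisfy $N\le2n+4\Delta$ and $N\le3n+C\mathcal B/n$. A set used as a subscript denotes a sum, as in $h_S=\sum_{x\in S}h_x$ and $\Delta^2_S=\sum_{x\in S}\Delta_x^2$. The set $\bar S$ consists of $S$ and its neighbors in $\Lambda$.

The off-diagonal elements of $H$ are $-a(m,m')\le0$. They come from *moves*, namely single hops and on-site exchanges. Moves connect all configurations with a given value of $\sum(m_3-m_4)$, because flavors 1 and 2 can leave through the boundary. Hence $\Psi$ can be taken strictly positive in its sector. We call its energy $E$. In finite volume the quadratic growth of $h$ gives compact resolvents, and ground states have all moments of the atom number.

We use three standard matrix facts.

- **(F1)** A symmetric matrix with nonnegative entries is bounded above by the diagonal matrix of its row sums.
- **(F2)** If $\sum_i\chi_i(m)^2=1$, then $\sum_i\chi_iH\chi_i-H$ has entries $\frac12a(m,m')\sum_i[\chi_i(m)-\chi_i(m')]^2$.
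- **(F3)** For real diagonal $F$, the matrix $H-{\rm Re}(e^FHe^{-F})$ has entries $a(m,m')[\cosh(F(m)-F(m'))-1]$.

A *cutoff* is a one-site function with values in $[0,1]$ and Lipschitz constant at most $C_\delta/n$, locally constant outside $\delta n/2\le\Delta\le3\delta n$. A move that changes a cutoff $\varphi(m_x)$ starts from $N_x\le3n$ and $\mathcal B_x\ge c_\delta n^2$. Its amplitude is at most $C(n^2+N_y)$, where $y$ is the other site involved, if any. Therefore

$$
\sum_{m'}a(m,m')\,|\varphi(m'_x)-\varphi(m_x)|^2\le C_\delta n^{-2}\mathcal B_{\bar x}(m).\tag{S1}
$$

**Lemma 1.** *Let $N_+=m_1+m_4$ and $N_-=m_2+m_3$. Let $\Pi$ be the indicator of $\min(N_+,N_-)\le\rho n/6$. Then*

$$
h\ge c\Delta^2-Cn,\qquad h\ge\rho^2n\Pi/6 .
$$

*Proof.* The operators $Y=b_3^\dagger b_1$ and $Z=b_2^\dagger b_4$ satisfy $P=Z^\dagger Y=YZ^\dagger$. So $P+P^\dagger$ is bounded by both $Y^\dagger Y+Z^\dagger Z$ and $YY^\dagger+ZZ^\dagger$. These equal $m_1m_3+m_2m_4+N_\pm$. Since $N_\pm$ commute with $h$,

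$$
h\ge(1-\rho)\big[\tfrac12(\nu_\uparrow^2+\nu_\downarrow^2)+m_1m_3+m_2m_4\big]-\rho\min(N_+,N_-)+h_0 .\tag{S2}
$$

The bracket is at least $c\Delta^2$. For example, if $m_1\ge m_3$, then $m_3^2\le m_1m_3$ and $(m_1-n)^2\le2\nu_\uparrow^2+2m_3^2$.

With $k=\lfloor n\rfloor$, the trial vector $|k,k,0,0\rangle+\frac\rho2|k-1,k-1,1,1\rangle$ gives

$$
\langle h-h_0\rangle\le-\frac{\rho^2k/2}{1+\rho^2/4}+C .
$$

Thus $h_0\ge\rho^2n/3$ for large $n$. The first claim follows from (S2) and $\min(N_+,N_-)\le n+2\Delta$. For the second, use (S2) on the range of $\Pi$ and $h\ge0$ on its complement. Both subspaces are invariant. ∎

We call a Hamiltonian *admissible* if it has the form

$$
H'=h_\Lambda-\sum_e\lambda_eK_e+\sum_ev_e,\qquad 0\le\lambda_e\le1,\quad |v_e|\le3J,
$$

where $v_e$ is a function of the occupations at the ends of $e$. Its ground energy is denoted $E'$. It has a nonnegative ground state, and (F2), (F3) and (S1) apply to it.

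**Lemma 2.** *For admissible $H'$ and any $S\subset\Lambda$,*

$$
h_S\le2(H'-E')+CJ|S|,\tag{S3}
$$

$$
\mathcal B_S\le C_\delta\big(H'-E'+|S|/n\big).\tag{S4}
$$

*Proof.* Delete the sites of $S$ and all terms touching them, and call the remaining ground energy $E_S$. Tensor that ground state with zero-energy states of $h$ of definite $N$ on $S$. The deleted hoppings have zero expectation, so $E'\le E_S+CJ|S|$.

On the other hand, $\pm K_{\langle xy\rangle}\le t(N_x+N_y)$, and Lemma 1 gives $N\le C(n+h/n)$. Hence

$$
h_S\le H'-E'+CJ|S|+(Ct/n)\,h_{\bar S}.
$$

Since $|\bar S|\le4|S|$ and $Ct/n\le1/8$, iteration proves (S3). With Lemma 1 it yields

$$
\Delta_S^2\le C(H'-E'+n|S|).\tag{S5}
$$

To improve the error term, choose $\chi^2+\bar\chi^2=1$, both with Lipschitz constant $C_\delta/n$, such that $\chi=0$ for $\Delta\le\delta n/8$ and $\chi=1$ for $\Delta\ge\delta n/4$. For $S'\subset S$ put

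$$
\chi^{S'}=\prod_{x\in S'}\chi_x\prod_{x\in S\setminus S'}\bar\chi_x .
$$

On the range of $\chi^{S'}$ we have $\Delta^2_{S'}\ge|S'|\delta^2n^2/64$, which absorbs the last term of (S5) for the set $S'$. Summing over $S'$ gives

$$
\mathcal B_S\le\sum_{x\in S}\chi_x^2\Delta_x^2\le C\sum_{S'}\chi^{S'}(H'-E')\chi^{S'}\le C(H'-E')+C_\delta n^{-2}\Delta^2_{\bar S}.
$$

The last step uses (F1) and (F2). The error of a product partition is at most the sum of its one-site errors, and each of those obeys (S1) with $\Delta^2$ in place of $\mathcal B$. Applying (S5) to $\bar S$ proves (S4). ∎

The next lemma shows that neighbors in the same well gain hopping energy. For $e=\langle xy\rangle$, let $q_e$ be the indicator of $m_x\cdot m_y\ge n^2$.

**Lemma 3.** *In a nonnegative ground state $\Phi$ of an admissible Hamiltonian, $\langle K_e\rangle\ge c\lambda_eJ\langle q_e\rangle^2$.*

*Proof.* By (S5), $N_x^2\le C(H'-E'+n^2)$. Taking the expectation in $\Phi$ gives $\langle N_x^2\rangle\le Cn^2$. Taking it in $N_x\Phi$ gives $\langle N_x^4\rangle\le Cn^4$, because

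$$
\langle N_x(H'-E')N_x\rangle=\tfrac12\sum_{e\ni x}\lambda_e\langle K_e\rangle\le CJ .
$$

Write $K=K_e$, $\lambda=\lambda_e$, and $H''=H'+\lambda K-E'$. This operator has a nonnegative ground state, in which $\langle K\rangle\ge0$. Hence $H''\ge0$. Since $H''\Phi=\lambda K\Phi$, the Cauchy-Schwarz inequality for $H''$ gives

$$
\lambda^2\langle K^2\rangle^2\le\lambda\langle K\rangle\,\langle KH''K\rangle,\qquad \langle KH''K\rangle=\tfrac12\langle[K,[H',K]]\rangle+\lambda\langle K^3\rangle .
$$

Count $\sqrt n$, $b$ and $b^\dagger$ as having degree one. Commutation with $K/t$ does not raise the degree. The moment bounds then show that the on-site terms contribute at most $Ct^2n^2$ to the double commutator, and the hoppings at most $Ct^3n$. The at most five terms $v_{e'}$ touching $e$ contribute at most $CJ(\|K\Phi\|^2+\|K^2\Phi\|)\le CJ^3$. Also $\langle K^3\rangle\le CJ^3$. Since $J\ge j$, we obtain $\langle KH''K\rangle\le CJ^3$.

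Finally, $K^2$ has nonnegative entries, and its diagonal is at least $t^2m_x\cdot m_y$. So $\langle K^2\rangle\ge J^2\langle q_e\rangle$, and the claim follows. ∎

## S-3. Suppression of wrong domains

Fix a cutoff $f$ with $f=0$ for $\Delta_1\le\delta n$ and $f=1$ for $\Delta_1\ge2\delta n$. Call $X\subset\Lambda$ *thin* if $|X\cap\Omega|\le20(1+{\rm diam}\,\Omega)$ for every finite set $\Omega$.

**Lemma 4.** *There is a choice of $\delta$ and of $c_0\in(0,1]$ such that, with $g=c_0J$, every thin set satisfies*

$$
H-E\ge gf_X-g|X|e^{-cn}.\tag{S6}
$$

*Proof.* The Hamiltonian $H'=H-gf_X$ is admissible. Let $\Phi\ge0$ be a ground state of it. It suffices to prove $\langle f_x\rangle_\Phi\le e^{-cn}$ for all $x$, since then $E\le\langle H\rangle_\Phi\le E'+g|X|e^{-cn}$.

Let $\Omega\subset\Lambda$ be connected with connected complement. Let $\Gamma$ be the set of bonds leaving $\Omega$, and $S$ the set of their ends in $\Lambda$. For $e\in\Gamma$, we write $x$ for the inner end and $y$ for the outer end.

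*Step 1: cutting $\Gamma$ costs energy.* Consider the admissible Hamiltonians

$$
H'+(1-\lambda)K_\Gamma+J\sum_{e\in\Gamma}(1-q_e),
$$

with ground energies $\mathcal E(\lambda)$. Positivity gives $\mathcal E(0)\ge\mathcal E(\frac12)$. Apply Lemma 3 to the ground state at $\lambda=\frac12$:

$$
\mathcal E(\tfrac12)\ge E'+J\sum_{e\in\Gamma}\big(c\langle q_e\rangle^2+1-\langle q_e\rangle\big)\ge E'+c_1J|\Gamma| .
$$

Here $c_1>0$ is independent of $\delta$. Thus

$$
H'+K_\Gamma-E'\ge c_1J|\Gamma|-J\sum_{e\in\Gamma}(1-q_e).\tag{S7}
$$

*Step 2: a wall is almost a cut.* Conjugate (S7) by the swap $b_1\leftrightarrow b_3$, $b_2\leftrightarrow b_4$ inside $\Omega$. This leaves $H+K_\Gamma$ invariant. It changes $gf_X$ by at most $g|X\cap\Omega|\le Cg|\Gamma|$, which is at most $c_1J|\Gamma|/4$ for small $c_0$.

Call $e$ a *wall* if $\Delta_2(m_x)\le2\delta n$ and $\Delta_1(m_y)\le2\delta n$, and let $\mathbb 1_e$ be the indicator of this event. The conjugated $q_e$ is at least $\mathbb 1_e$. By (F1),

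$$
K_e\le2t\sum_\alpha\sqrt{(m_{\alpha x}+1)(m_{\alpha y}+1)}\le C\sqrt\delta\,J+CJ(1-\mathbb 1_e)+\frac{Ct}{n}(\mathcal B_x+\mathcal B_y).
$$

We now fix $\delta$ so that $C\sqrt\delta\le c_1/4$, and stop displaying dependence on it. Then

$$
H'-E'\ge\tfrac12c_1J|\Gamma|-CJ\sum_{e\in\Gamma}(1-\mathbb 1_e)-\frac{Ct}{n}\mathcal B_S .\tag{S8}
$$

*Step 3: other defects cost on-site energy.* Take a cutoff $\varphi$ equal to $0$ for $\Delta_1\le\delta n/2$ and to $1$ for $\Delta_1\ge\delta n$. Set

$$
F=\sum_{e\in\Gamma}\varphi(m_x)\,[1-f(m_y)] .
$$

Suppose a summand is nonzero and $e$ is not a wall. Then either $\Delta(m_x)\ge\delta n/2$, or $m_x$ is within $\delta n/2$ of $w_3$ or $w_4$, in which case $\Pi_x=1$. Each summand is therefore at most $\mathbb 1_e+\Pi_x+C\mathcal B_x/n^2$.

Insert this in (S8), and use $J\Pi_x\le Cth_x$ from Lemma 1. For small $\varepsilon$, Lemma 2 absorbs the terms $Cth_S$ and $Ct\mathcal B_S/n$. We obtain

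$$
2(H'-E')\ge\tfrac14c_1J|\Gamma|-CJ(|\Gamma|-F).\tag{S9}
$$

*Step 4: from energy to probability.* Let $\langle\cdot\rangle_\kappa$ denote expectation in the normalized vector $e^{\kappa F}\Phi$, where $0\le\kappa\le\theta n$ and $\theta$ is a small constant. This vector is annihilated by $e^{\kappa F}(H'-E')e^{-\kappa F}$. Hence (F1), (F3), (S1) and (S4) give

$$
\langle H'-E'\rangle_\kappa\le C\theta^2\langle\mathcal B_{\bar S}\rangle_\kappa\le C\theta^2\big(\langle H'-E'\rangle_\kappa+|\Gamma|/n\big).
$$

For small $\theta$, the left side is at most $|\Gamma|/n$. Then (S9) implies $\langle|\Gamma|-F\rangle_\kappa\ge c|\Gamma|$. Integrating the logarithmic derivative of $\langle e^{2\kappa(F-|\Gamma|)}\rangle_\Phi$ up to $\kappa=\theta n$ yields

$$
{\rm Prob}_{\Phi^2}(F=|\Gamma|)\le e^{-cn|\Gamma|}.
$$

If $f>0$ at a given site, take its connected cluster of sites with $\Delta_1>\delta n$ and fill the holes. This produces a set $\Omega$ as above, with $F=|\Gamma|$. Its boundary is a dual circuit around the site, and there are at most $C^\ell$ such circuits of length $\ell$. Summing over $\ell\ge3$ gives $\langle f\rangle_\Phi\le e^{-cn}$. ∎

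Averaging (S6) with (S4) gives, for thin $X$,

$$
H-E\ge\tfrac g2f_X+c_2\mathcal B_{\bar X}-C|X|/n .\tag{S10}
$$

## S-4. Condensation

Let $1_x$ be the configuration of one flavor-1 atom at $x$, with $1_x=0$ outside $\Lambda$. Define the isometry $(\mathsf S_x\Psi)(m)=\Psi(m-1_x)$, where $\Psi$ vanishes at negative occupations.

**Proposition.** *For every $x\in\Lambda$, $\langle\Psi,\mathsf S_x\Psi\rangle\ge1-CJ^{-1/2}$. The same holds for flavor 2.*

The two flavors are treated identically. We may assume that $J$ exceeds any fixed constant. Put $s=J^{-1/2}$.

### Random routes

By Ref. [11], there is an integer-valued process $Z_k$ with steps $\pm1$ such that, for all $i\ge0$, $k\ge1$, $z$, and all histories,

$$
{\rm Prob}(Z_{i+k}=z\mid Z_0,\dots,Z_i)\le Ck^{-3/4}.
$$

Take two independent copies, and convert their increments to bits $\zeta_k,\zeta'_k\in\{0,1\}$. Divide imaginary time into *slots* of length $s$, grouped into blocks of six.

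A route $\gamma$ starts at $x$. In block $k$ it advances by

$$
(1+\zeta_k)(\mathbf e_1-\mathbf e_2)+\zeta'_k(\mathbf e_1-\mathbf e_3),
$$

using two bonds per lattice vector. It crosses one bond per slot and rests in any remaining slots. It stops on first leaving $\Lambda$, which happens before a deterministic time $T$. Its horizontal coordinate never decreases and gains at least $\sqrt3$ per block, so its trace is thin. It occupies any site of $\Lambda$ during at most six slots.

For two independent routes, call a slot a *contact* if some site of $\Lambda$ is visited by both during that slot. Let $I$ be the number of contacts. A contact requires the positions at the start of the block to be a bounded distance apart. Given one whole route, and the other up to $k$ blocks earlier, this has probability at most $Ck^{-3/2}$. Summing over ordered tuples of blocks gives $\mathbb E I^\ell\le\ell!\,C^\ell$. Therefore, for any fixed $C'$ and small $s$,

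$$
\mathbb E\,e^{C'sI}\le1+Cs .\tag{S11}
$$

### Inserting a world line

Let $V$ be the diagonal part of $H-E$. The Dyson expansion of $\Psi=e^{-T(H-E)}\Psi$ reads

$$
\Psi(m)=\int_{\omega(0)=m}W(\omega)\,d\omega,\qquad W(\omega)=e^{-\int_0^TV(\omega(\tau))d\tau}\Big(\prod_{\rm moves}a\Big)\Psi(\omega(T)).
$$

The integral sums over sequences of moves and integrates over their times. Hops are labeled by their bond.

Turn $\gamma$ into a world line $\xi$ by choosing the time of each step independently in its slot, with distribution function

$$
p(\sigma)=\sin^2(\pi\sigma/2s),\qquad 0\le\sigma\le s .
$$

Here $\sigma$ is measured backward from the end of the slot. Let $\pi_\gamma(\xi)$ be the joint density of these times. For $W(\omega)>0$, define

$$
L_\gamma(\omega)=\sum_\xi\pi_\gamma(\xi)\frac{W(\omega-\xi)}{W(\omega)} .
$$

The sum is over all ways of choosing the steps of $\xi$ among the flavor-1 hops of $\omega$. The trajectory $\omega-\xi$ is obtained by deleting those hops and one atom along $\xi$. Its weight is zero if an occupation becomes negative.

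Adding a world line to a trajectory of positive weight gives another trajectory of positive weight, with the same final configuration. Changing variables therefore gives $\int WL_\gamma\,d\omega=\Psi(m-1_x)$. We average over $\gamma$ and apply Cauchy-Schwarz:

$$
\frac{\Psi(m-1_x)^2}{\Psi(m)}\le\mathbb E_{\gamma,\gamma'}M^{\gamma\gamma'}(m),\qquad M^{\gamma\gamma'}(m)=\int_{\omega(0)=m}WL_\gamma L_{\gamma'}\,d\omega .\tag{S12}
$$

We will prove

$$
\|M^{\gamma\gamma'}\|\le e^{CsI}.\tag{S13}
$$

To do so, we restrict the integral to trajectories whose total atom number is bounded, and remove the bound afterward by monotone convergence. All evolution equations below are then finite-dimensional. Our quadratic-form inequalities survive this restriction.

### Evolution with two world lines

Fix $\gamma,\gamma'$. The integrand of $M^{\gamma\gamma'}$ is $\pi_\gamma(\xi)\pi_{\gamma'}(\xi')\,W(\omega-\xi)W(\omega-\xi')/W(\omega)$. We build it backward from time $T$, where it equals $\Psi$. When the lines are at $y,y'$, we use the variable $k=\omega-1_y-1_{y'}$. There are four cases.

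1. **The lines are at different sites, or outside $\Lambda$.** Then $k\ge0$. The potential is a sum, and each amplitude a product, of one-site expressions. The three weights therefore combine exactly into the weight of $k$. The evolution is generated by $H-E$.

2. **Both lines are at $y\in\Lambda$.** Now $k_{1y}\ge-1$, and the generator is a symmetric matrix $H_y$. Its diagonal is $2V(k+1_y)-V(k+2\cdot1_y)=V(k)-1$, with $V$ extended as a polynomial. Its amplitudes are those of $H$, except that the factor $\sqrt{k_{1y}}$ for lowering $k_{1y}$ becomes $(k_{1y}+1)/\sqrt{k_{1y}+2}$.

3. **One line steps while the other is at $y'$.** The variable $k$ is unchanged. The weight acquires $\dot p(\sigma)$ times the amplitude ratio $a(\omega-1_{y'})/a(\omega)$, which lies in $[0,1]$.

4. **Both lines use the same hop $y\to z$.** The variable $k$ shifts by $1_y-1_z$, and the weight acquires $\dot p(\sigma)^2/a(\omega)$.

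Cases 2 and 4 occur only in contacts.

In case 4, always $a\ge t$, and $a\ge J/2$ if $f_y,f_z<1$. Hence

$$
J/a\le2+n(f_y+f_z),\tag{S14}
$$

with $f$ evaluated at $k$ on either side of the hop.

For case 2, we claim that for thin $X\ni y$, as a quadratic form on nonnegative vectors,

$$
H_y\ge\tfrac g2f_X+\tfrac14c_2\mathcal B_{\bar X}-C|X|/n-C(1+nf_y).\tag{S15}
$$

To see this, localize with cutoffs $\chi^2+\bar\chi^2=1$ at $y$, supported in $\Delta_1\le3\delta n$ and $\Delta_1\ge2\delta n$, respectively. Estimate (S1) also holds for $H_y$, so the localization error is at most $Cn^{-2}\mathcal B_{\bar y}$.

On the first piece, $k_{1y}\ge n/2$. The modified amplitudes then differ from the original ones by a relative amount $O(n^{-2})$. By (F1),

$$
H_y\ge H-E-C-Cn^{-2}\mathcal B_{\bar y}
$$

there, and (S10) applies.

On the second piece, $f_y=1$. We compare $H_y$ at $k$ with $H-E$ at $k+1_y$. The amplitudes of $H_y$ are no larger, because $(k_{1y}+1)/\sqrt{k_{1y}+2}\le\sqrt{k_{1y}+1}$. The diagonals differ by at most $C(n+N_y)\le C(n+\mathcal B_y/n)$. Apply (S10) at $k+1_y$, using $\mathcal B_y(k+1_y)\ge\frac12\mathcal B_y(k)-1$ and $g\le n$. Adding the two pieces proves (S15).

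### A weighted norm

The terms $nf$ in (S14) and (S15) are large, but act only where a site is away from $w_1$. We offset them with a weight that is built up slowly, at a rate permitted by (S10).

Let $R$ be a large constant. To each contact, and each of the at most two sites of $\gamma$ in $\Lambda$ during it, attach a tent function of backward time. The tent rises from zero with slope $g/12$, reaches height $Rns$ as the contact begins, and falls to zero during the contact with slope $-Rn$. We increase $T$ if necessary so that all tents fit.

Let $\kappa_z$ be the sum of the tents at $z$. Put

$$
G=\exp\Big(\sum_z\kappa_zf_z\Big),\qquad X=\{z:\kappa_z>0\}.
$$

The set $X$ is thin, and $G=1$ at both ends of the evolution. Each site carries at most six tents. So $\kappa_z\le6Rns$ and $\dot\kappa_z\le g/2$ always, while $\dot\kappa_z\le g/2-Rn$ at the sites of a current contact. Moreover,

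$$
\int|X|\,d\sigma\le CRnsI .\tag{S16}
$$

By (F1), (F3) and (S1), conjugation by $G$ lowers the real part of either generator by at most $CR^2s^2\mathcal B_{\bar X}$. Once $R$ is fixed, we take $J$ large enough that this is at most $\frac14c_2\mathcal B_{\bar X}$, and that one move changes $G$ by a factor of at most 2.

Consider a slot in which both routes step. The partial integral has four components $M_{ii'}$, where $i,i'\in\{0,1\}$ record whether the backward evolution has passed each step. Set

$$
\beta_0=1-p,\qquad \beta_1=1/p,\qquad \phi_{ii'}=\sqrt{\beta_i\beta_{i'}}\;GM_{ii'},\qquad \mathcal N=\sum_{i,i'}\|\phi_{ii'}\|^2 .
$$

For a resting route, omit its index and its factor $\beta$. Near $\sigma=0$ we have $M_{10},M_{01}=O(\sigma^2)$ and $M_{11}=O(\sigma^3)$. Thus $\mathcal N$ starts at $\|GM_{00}\|^2$ and ends at $\|GM_{11}\|^2$. It is continuous from one slot to the next.

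We now bound the contributions to $\dot{\mathcal N}$.

- Fix the index of one line, and let $A_i$ be the norm of $GM$ when the other line has index $i$. Up to the common factor $\beta_{i'}$, the derivatives of $\beta_i$ and the steps of case 3 contribute at most
$$
-\dot pA_0^2-\frac{\dot p}{p^2}A_1^2+\frac{2\dot p}{p}A_0A_1=-\dot p\,(A_0-A_1/p)^2\le0 .
$$
- Case 4 couples $\phi_{00}$ to $\phi_{11}$ with coefficient $\dot p^2/[p(1-p)a]=\pi^2J/a$, times a ratio of weights $G$. By (S14), its contribution is at most
$$
C\sum_{i=0,1}\langle\phi_{ii},(1+nf_y+nf_z)\phi_{ii}\rangle .
$$
- The generators and the derivative of $G$ contribute
$$
2\sum_{i,i'}\Big\langle\phi_{ii'},\Big[\sum_z\dot\kappa_zf_z-{\rm Re}(GH_{ii'}G^{-1})\Big]\phi_{ii'}\Big\rangle,
$$
where $H_{ii'}$ is $H-E$ or $H_y$. The vectors are nonnegative, so (S10) and (S15) apply.

The term $\frac g2f_X$ cancels the rising tents. The constants multiplying $nf_y$ and $nf_z$ do not depend on $R$, so for large $R$ the falling tents cancel those terms. What remains is

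$$
\dot{\mathcal N}\le C\big(\mathbb 1_{\rm contact}+|X|/n\big)\mathcal N .
$$

Initially $\mathcal N\le1$. Integration with (S16) proves (S13).

### End of the proof of the Proposition

Put $r(m)=\Psi(m-1_x)/\Psi(m)$ in the sector of $\Psi$, and let brackets denote averages in $\Psi^2$. Since $\mathsf S_x$ is an isometry preserving that sector, $\langle r^2\rangle=1$. Equations (S11)–(S13) give

$$
\langle r^4\rangle^{1/2}\le\mathbb E\,\|M^{\gamma\gamma'}\|\le1+Cs .
$$

Hölder's inequality $\langle r^2\rangle^3\le\langle r\rangle^2\langle r^4\rangle$ now yields $\langle\Psi,\mathsf S_x\Psi\rangle=\langle r\rangle\ge1-Cs$. ∎

## S-5. Proof of the Theorem

(a) Equation (S5) gives $\langle\Delta_x^2\rangle\le Cn$, and (S6) with $X=\{x\}$ gives $\langle f_x\rangle\le e^{-cn}$. Since $\Delta_1\le\Delta+nf$, we obtain $\langle\Delta_1^2\rangle\le Cn$. Equation (5) follows from ${\rm LS}_z=\eta(m_1+m_2-m_3-m_4)$.

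(b) The Proposition gives $\|(\mathsf S_x^\dagger-1)\Psi\|^2\le Cs$. Also $b_{1x}=\mathsf S_x^\dagger\sqrt{m_{1x}}$, and by (a),

$$
\|(\sqrt{m_{1x}}-\sqrt n)\Psi\|^2\le\langle(m_{1x}-n)^2\rangle/n\le C .
$$

Hence $\|(b_{1x}-\sqrt n)\Psi\|^2\le C(1+ns)\le Cns$. Flavor 2 is identical.

(c) Express $\Phi_-^\dagger\boldsymbol\sigma\Phi_+$ through Eq. (2). Every term containing flavor 3 or 4 changes $\sum(m_3-m_4)$ and so has zero expectation. The remaining term has expectation

$$
e^{2i\eta_{\mathbf r}\mathbf Q\cdot\mathbf r}\,(1,\,i\eta_{\mathbf r},\,0)\,\mathcal D_{\mathbf r},\qquad \mathcal D_{\mathbf r}=\langle b_{2\mathbf r}^\dagger b_{1\mathbf r}\rangle\ge0 .
$$

On every site $e^{3i\mathbf Q\cdot\mathbf r}=1$, which gives the phase in Eq. (7). Finally,

$$
2\mathcal D_{\mathbf r}=\langle m_{1\mathbf r}+m_{2\mathbf r}\rangle-\|(b_{1\mathbf r}-b_{2\mathbf r})\Psi\|^2=2n+O(\sqrt n)+O(nJ^{-1/2}).
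$$

Since $J\le n$, this proves Eq. (7). ∎
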